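\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}

\title{Factoring banded permutations by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panova bounded the number of bandwidth 1 factors needed for a permutation $\pi$ by the number of values that $\pi(j)-i$ takes on its inversions. This settled Strang's conjecture that $2w-1$ factors suffice for bandwidth $w$. We prove her theorem in a few lines, by sorting the numbers $i$ according to $\min(i,\pi(i)-k)$ and letting $k$ grow. We also give short proofs of the sharpness of $2w-1$ and of the infinite and cyclic versions.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

A linear transform is cheap to apply when it is a short product of tridiagonal matrices. Strang \cite{Strang1,Strang2} showed that a banded matrix with a banded inverse is such a product, of length controlled by the bandwidth $w$ alone, and he conjectured that a permutation matrix needs at most $2w-1$ factors. Panova \cite{Panova} proved a finer bound by means of wiring diagrams. The conjecture was also proved by Albert, Li, Strang and Yu \cite{ALSY}, and by Samson and Ezerman \cite{SE}, who analyze a greedy parallel bubblesort. Here we give a shorter proof of Panova's bound.

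A permutation $\pi$ of $\{1,\ldots,n\}$ has \textbf{bandwidth $w$} if $|\pi(i)-i|\le w$ for all $i$. An \textbf{inversion} of $\pi$ is a pair $i<j$ with $\pi(i)>\pi(j)$. We multiply permutations from left to right, so $\alpha\beta$ means first $\alpha$, then $\beta$. The opposite convention would only reverse the lists of factors.

\begin{theorem}[Panova]\label{main}
Let $\pi\in S_n$ and $M=\{\pi(j)-i \mid i<j,\ \pi(i)>\pi(j)\}$. Then $\pi$ is a product of at most $\#M$ permutations of bandwidth 1.
\end{theorem}

Let $\pi$ have bandwidth $w\geq 1$. As observed in \cite{Panova}, each inversion $i<j$ satisfies
\begin{equation}\label{band}
-w\le \pi(j)-j<\pi(j)-i<\pi(i)-i\le w,
\end{equation}
so $\#M\le 2w-1$. This gives the first assertion below.

\begin{cor}[\textbf{Strang's conjecture}]\label{strang}
Every permutation of bandwidth $w\ge1$ is a product of at most $2w-1$ permutations of bandwidth 1. For each $n\ge 2w$, some permutation of bandwidth $w$ in $S_n$ needs this many.
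\end{cor}

Section \ref{section:sorting} proves both statements. Section \ref{section:cyclic} treats banded permutations of $\Z$ and of a cycle, recovering results of \cite{Panova} and of Lindner and Strang \cite{LS}.

The closest earlier argument is Panova's, and our factors are the same as hers. She attaches a hook to each 1 of the permutation matrix and groups the crossings of the hooks by diagonals. The number $\min(i,\pi(i)-k)$ is the row in which her extended $i$th hook meets the $k$th diagonal. Our contribution is to see that sorting by this number gives the partial products directly, and that one comparison of two minima verifies everything. We therefore need no wiring diagrams or reduced decompositions, and we never have to find which simple transposition a crossing represents or check which transpositions commute. No result from the cited papers is assumed.\footnote{We know \cite{ALSY} only through its abstract and the references to it in the other papers cited here.}

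\section{Sorting by a minimum}\label{section:sorting}

For an integer $k$, give each number $i$ the \textbf{key}
\[
\min(i,\ \pi(i)-k).
\]
Let $L_k$ be the list of $1,\ldots,n$ in order of increasing key, with the smaller number first in case of a tie. Let $\sigma_k(i)$ be the place of $i$ in $L_k$, so that $\sigma_k\in S_n$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $i<j$. Then $j$ precedes $i$ in $L_k$ exactly when $\min(j,\pi(j)-k)<\min(i,\pi(i)-k)$. Since $j>i$, this says that $\pi(j)-k$ is less than both $\pi(i)-k$ and $i$. Thus
\begin{equation}\label{order}
j \text{ precedes } i \text{ in } L_k
\quad\Longleftrightarrow\quad
\pi(j)<\pi(i)\ \text{ and }\ \pi(j)-i<k.
\end{equation}
In particular $\sigma_{-n}=\id$ and $\sigma_n=\pi$. Putting $\tau_k=\sigma_k^{-1}\sigma_{k+1}$, we get
\[
\pi=\tau_{-n}\,\tau_{-n+1}\cdots\tau_{n-1}.
\]

By \eqref{order}, the pairs that change order from $L_k$ to $L_{k+1}$ are the inversions $i<j$ with $\pi(j)-i=k$. So $\tau_k=\id$ unless $k\in M$. Both members of such a pair have key $i$ in $L_k$, because $\pi(j)-k=i<j$ and $\pi(i)-k>i$. But at most two numbers can have a given key $v$, namely $v$ and $\pi^{-1}(v+k)$. Hence each number changes order with at most one other, and its place changes by at most 1. That is, $\tau_k$ has bandwidth 1.
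\end{proof}

For example, let $\pi(1),\ldots,\pi(5)$ be $4,1,5,3,2$, so that $M=\{-2,\ldots,2\}$. In the table the ties are bracketed, and $s_p$ exchanges the places $p$ and $p+1$. Each list comes from the preceding one by reversing its ties, and in the last list $i$ stands in place $\pi(i)$.
\[
\begin{array}{r|rrrrr|c|c}
k&\multicolumn{5}{c|}{\text{keys of }1,\ldots,5}&L_k&\tau_k\\ \hline
-2&1&2&3&4&4& 1\ 2\ 3\ [4\ 5]& s_4\\
-1&1&2&3&4&3& 1\ 2\ [3\ 5]\ 4& s_3\\
0&1&1&3&3&2& [1\ 2]\ 5\ [3\ 4]& s_1s_4\\
1&1&0&3&2&1& 2\ [1\ 5]\ 4\ 3& s_2\\
2&1&-1&3&1&0& 2\ 5\ [1\ 4]\ 3& s_3\\
3&1&-2&2&0&-1& 2\ 5\ 4\ 1\ 3& \id
\end{array}
\]

\begin{proof}[Proof of Corollary \ref{strang}]
Only the lower bound remains. As in \cite{Panova}, let $\pi$ exchange $i$ and $i+w$ for $1\le i\le w$ and fix all other numbers. Suppose that $\pi=\rho_1\cdots\rho_N$ with factors of bandwidth 1. Clearly $N\ge w$. Let $i$ be the number that $\rho_1\cdots\rho_{w-1}$ sends to $1$. It has moved at most $w-1$ places, so $i\le w$ and $\pi(i)\ge w+1$. Taking it from $1$ to $\pi(i)$ requires at least $w$ more factors. Hence $N\ge 2w-1$.
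\end{proof}

This count of a delay followed by a distance is in the spirit of the delay and swap counts that Samson and Ezerman \cite{SE} use for their algorithm.

The factors can be computed without calling a sorting routine. Start with the list $1,\ldots,n$ and let $k$ run from $-w+1$ to $w-1$. For each $j$ put $i=\pi(j)-k$, and exchange $i$ and $j$ in the list if $1\le i<j$ and $\pi(i)>\pi(j)$. The places exchanged in round $k$ make up $\tau_k$. If the place of each number is stored, this takes $O(nw)$ operations.

\section{Infinite and cyclically banded permutations}\label{section:cyclic}

Now let $\pi$ be a bijection of $\Z$ with $|\pi(i)-i|\le w$ for all $i$, where $w\ge1$. Define $M$ as before, and let $S$ be the \textbf{shift} $i\mapsto i+1$. The same keys and the same rule for ties define total orders $L_k$ on $\Z$, and \eqref{band} and \eqref{order} still hold. So $L_{-w}$ is the usual order, and $L_w$ orders the integers by their images under $\pi$.

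These lists have no first entry, so we assign places inductively, starting from $\sigma_{-w}=\id$. Suppose that $\sigma_k$ is an order isomorphism from $L_k$ onto $\Z$. As in Section \ref{section:sorting}, a pair that changes order from $L_k$ to $L_{k+1}$ has a common key that no third number has. These pairs are therefore disjoint, and each occupies two consecutive places. Let $\tau_k$ exchange the two places of every such pair. Then $\sigma_{k+1}=\sigma_k\tau_k$ is an order isomorphism from $L_{k+1}$ onto $\Z$, and $\tau_k=\id$ unless $k\in M$. At the end $\sigma_w^{-1}\pi$ is an increasing bijection of $\Z$, hence a power of the shift:
\[
\pi=\tau_{-w}\cdots\tau_{w-1}\,S^s .
\]

To bound $s$, choose $i$ with $\pi(i)-i$ maximal. No $h<i$ has $\pi(h)>\pi(i)$, so $i$ never moves to the left, and $s=\pi(i)-\sigma_w(i)\le\pi(i)-i\le w$. In the same way, a number with $\pi(i)-i$ minimal never moves to the right, which gives $s\ge -w$.

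Call $\pi$ \textbf{$n$-periodic} if $\pi(i+n)=\pi(i)+n$ for all $i$. In that case the set of pairs exchanged at step $k$ is invariant under adding $n$. By induction, every $\sigma_k$ and $\tau_k$ is then $n$-periodic.

Finally, a permutation $\pi$ of $\Z/n\Z$ has \textbf{cyclic bandwidth $w$} if for each residue $r$ we can write $\pi(r)=r+d_r$ with an integer $d_r$ satisfying $|d_r|\le w$. The map $i\mapsto i+d_{i\bmod n}$ is then an $n$-periodic bijection of $\Z$ of bandwidth $w$. We factor it as above and reduce modulo $n$. Each $\tau_k$ becomes an involution that moves every residue by at most 1, and $S$ becomes the cyclic shift. We have proved the following statement, whose periodic and cyclic cases are in \cite{Panova}. For the bound $2w-1$ without periodicity, see \cite[Theorem 3]{LS}.

\begin{theorem}\label{cyclic}
Let $w\geq1$, and let $\pi$ be a permutation of $\Z$ of bandwidth $w$, or a permutation of $\Z/n\Z$ of cyclic bandwidth $w$. Then
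\[
\pi=\rho_1\cdots\rho_N\,S^s \qquad\text{with } N\le 2w-1 \text{ and } |s|\le w,
\]
where each $\rho_t$ exchanges disjoint pairs of neighbors. On $\Z$ one can take $N\le\#M$, and the factors can be taken $n$-periodic if $\pi$ is $n$-periodic.
\end{theorem}

\end{document}
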